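\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}

\title{Escape saddle points without perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

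\begin{abstract}
General polynomial-time guarantees for escaping saddle points rely on injected noise or on a search for negative curvature, and randomly initialized gradient descent can take exponential time. In this paper, we show that momentum can replace both devices. Let $f\colon\R^n\to\R$ be smooth and Hessian Lipschitz. If its saddle points are nondegenerate and take $N$ distinct values, then the plain heavy-ball method, with constant parameters and a random initial state, reaches an $\epsilon$-approximate second-order stationary point in $\poly(n,N,1/\epsilon)$ iterations. Gradient descent needs $3^{n-1}$ iterations on such a function with all parameters polynomial in $n$, so momentum gives an exponential speedup. With no assumption on the saddle points, heavy ball with one added proximal term succeeds in $\tilde O(n^8/\epsilon^5)$ iterations, again using no randomness after initialization. In contrast, for every constant step size and momentum there is a function on $\R^3$ on which plain heavy ball, started anywhere in an open set, never succeeds. Technically, our main idea is that a momentum method contracts volume too slowly to erase the randomness of its initialization.
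\end{abstract}

\section{Introduction}
Gradient methods are routinely applied to nonconvex losses, although global minimization is NP-hard in general. One explanation of their success is that in many models all local minima are good and every saddle point has a direction of negative curvature. Examples include orthogonal tensor decomposition, matrix completion and phase retrieval~\cite{ge2015,ge2016,sun2018}. For such models, what remains is to \emph{escape saddle points}. We study this task for a twice-differentiable $f\colon\R^n\to\R$ with Hessian $\Hs$ and $f^*=\inf f>-\infty$, under two conditions:
\begin{itemize}
\item $\ell$-smoothness: $\|\nabla f(\x)-\nabla f(\x')\|\le\ell\|\x-\x'\|$ for all $\x,\x'$;
\item $\rho$-Hessian Lipschitzness: $\|\Hs(\x)-\Hs(\x')\|\le\rho\|\x-\x'\|$ for all $\x,\x'$.
\end{itemize}
The target is an $\epsilon$-approximate second-order stationary point, meaning a point $\x$ with
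\begin{align}
\|\nabla f(\x)\|\le\epsilon,\qquad\lambda_{\min}(\Hs(\x))\ge-\gamma,\qquad\text{where }\gamma:=\sqrt{\rho\epsilon}.
\end{align}

An algorithm for this task should be fast, and it should be simple. Speed is by now well understood. Ge et al.~\cite{ge2015} proved that noisy gradient descent needs $\poly(n,1/\epsilon)$ iterations. Jin et al.\ improved this to $\tilde O(\log^4n/\epsilon^2)$ and then to $\tilde O(\log^6n/\epsilon^{1.75})$~\cite{jin2017,jin2018}.\footnote{In the introduction, $\ell$, $\rho$ and the initial gap are treated as constants. The notation $\tilde O$ hides logarithmic factors other than the displayed powers of $\log n$.} Negative curvature finding gives $\tilde O(\log n/\epsilon^{1.75})$~\cite{neon2}, and Zhang and Li~\cite{zhangli} reached this rate with a single loop. In high dimension the exponent $1.75$ is optimal, even for finding a small gradient~\cite{zhou2026,zhang2026}.

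Simplicity is less well understood. All these algorithms draw fresh random vectors as they run, either to perturb the iterate or to start a search for negative curvature. The standard methods do neither. They draw a random initial state and then follow a deterministic gradient recursion, and we call such methods \emph{unperturbed}. The basic examples are gradient descent (GD) and Polyak's heavy-ball method~\cite{polyak},
\begin{align}\label{eq:HB}
\x_{t+1}=\x_t+\beta(\x_t-\x_{t-1})-\eta\nabla f(\x_t).
\end{align}
Both almost surely avoid converging to a strict saddle~\cite{lee2016,oneill,sun2019}, but these results give no rate. Du et al.~\cite{du2017} showed that randomly initialized GD can take exponential time, which has been read as evidence that perturbations are necessary. Rates are known for particular models~\cite{chen2019}, for a single saddle under conditions on the entry point~\cite{dixit}, for a normalized flow in continuous time~\cite{murray}, and for momentum driven by suitable gradient noise~\cite{wang2020}. To our knowledge, it has been open whether any unperturbed method escapes saddle points in polynomial time on a general class of functions on which GD fails. We show that momentum methods do.

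\paragraph{Contributions.}
Our first result concerns the recursion \eqref{eq:HB} itself, with no modification.

\begin{theorem}[informal, see Theorems~\ref{thm:HB} and~\ref{thm:GD}]
If the saddle points of $f$ are nondegenerate and take at most $N$ distinct values, then randomly initialized heavy ball, with suitable constants $\eta$ and $\beta$, reaches an $\epsilon$-approximate second-order stationary point in $\poly(n,N,1/\epsilon)$ iterations with high probability. On one such function, heavy ball takes $\poly(n)$ iterations and GD takes at least $3^{n-1}$.
\end{theorem}

Only the values of the saddles are counted. There may be exponentially many saddle points, as happens in problems with symmetry, and nothing is assumed about the local minima. To remove the assumption on the saddles altogether, we tie the iterate by a weak spring to an \emph{anchor}, which moves only when the spring is stretched too far.

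\begin{theorem}[informal, see Theorem~\ref{thm:general}]
For every smooth and Hessian Lipschitz $f$, randomly initialized heavy ball with an anchor finds an $\epsilon$-approximate second-order stationary point in $\tilde O(n^8/\epsilon^5)$ iterations with high probability.
\end{theorem}

Without either the assumption or the anchor, the failure can be worse than an exponential delay.

\begin{theorem}[informal, see Theorem~\ref{thm:never}]
For every step size and momentum, including GD, there is a function on $\R^3$ with universal smoothness bounds on which heavy ball, started from any sufficiently small random initialization, never reaches an approximate second-order stationary point.
\end{theorem}

Technically, we follow the volume of the set of possible states. Jin et al.~\cite{jin2017} compared pairs of trajectories to show that the states which stay near a saddle form a thin set, so that a fresh perturbation is likely to miss it. Without perturbations, we must show that the initial distribution has not been squeezed into this set. GD can squeeze it: one step may contract volume at a rate of order $n\eta\ell$, while it amplifies the unstable direction only at rate $\eta\gamma$. No step size changes this ratio. A heavy-ball step with $\beta=1-\theta$ multiplies volume in position--velocity space by exactly $(1-\theta)^n$, whatever $f$ is. For $\eta=\theta/(4\ell)$ and small $\theta$, it amplifies the unstable direction at a rate of order $\sqrt{\theta\gamma/\ell}$, which is much larger than $n\theta$. The amplification over $1/\theta$ steps then outweighs the contraction over the entire run. It remains to show that the iterates stay in a small ball for $1/\theta$ consecutive steps, and this is where we use the assumption or the anchor.

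Several ingredients are known. The constant Jacobian is the familiar conformal symplectic property of heavy ball~\cite{franca}, and our energy function is standard~\cite{ochs}. The anchor is a proximal center, related to elastic averaging~\cite{easgd}. Testing the distance traveled and averaging the iterates follow Li and Lin~\cite{lilin}. The proof of Proposition~\ref{prop:thin} adapts the classical robustness of exponential dichotomies~\cite{coppel}. Table~\ref{tab:main} summarizes the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{ccccc}
\hline
Reference & Method & Perturbed & Functions & Iterations\\ \hline
\cite{ge2015} & GD & yes & general & $\poly(n,1/\epsilon)$\\
\cite{jin2017} & GD & yes & general & $\tilde O(\log^4n/\epsilon^2)$\\
\cite{neon2,zhangli} & curvature finding & yes & general & $\tilde O(\log n/\epsilon^{1.75})$\\ \hline
\cite{lee2016,oneill,sun2019} & GD, heavy ball & no & strict saddles & no rate\\
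\cite{du2017} & GD & no & hard instance & $e^{\Omega(n)}$\\ \hline
\textbf{this work} & heavy ball & no & $N$ saddle values & $\poly(n,N,1/\epsilon)$\\
\textbf{this work} & anchored heavy ball & no & general & $\tilde O(n^8/\epsilon^5)$\\
\textbf{this work} & GD, heavy ball & no & hard instance & $\infty$\\ \hline
\end{tabular}
\caption{Escaping saddle points with gradients. ``Perturbed'' means that fresh random vectors are drawn after initialization.}
\label{tab:main}
\end{table}

Two points delimit the scope of these results.
\begin{itemize}
\item \emph{Simplicity:} Our methods keep at most three vectors and evaluate one gradient per step. They use no function values and never estimate curvature. With $\poly(n)$ gradients one could assemble the Hessian instead, but our question is whether the descent dynamics escapes by itself.
\item \emph{Cost:} Our bounds are polynomial in $n$, so they do not improve on the rates of perturbed methods. They require momentum within an inverse polynomial of $1$. Like the lower bound of~\cite{du2017}, they assume exact arithmetic.
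\end{itemize}

\paragraph{Open questions.}
\begin{itemize}
\item Can an unperturbed momentum method be almost dimension-free? With no randomness at all, $\Omega(n)$ queries are necessary~\cite{dragomir}.
\item Do similar guarantees hold for small-batch stochastic gradients with momentum, with no assumption on the directions of the noise?
\end{itemize}

\paragraph{Organization.}
Section~\ref{sec:HB} develops the volume argument and applies it to heavy ball. Section~\ref{sec:general} treats general functions. Section~\ref{sec:hard} presents the two hard landscapes, whose proofs are in the appendices.

\section{A volume argument for momentum methods}\label{sec:HB}
We analyze Algorithm~\ref{alg:main}, where $\Ball_{\x}(r)$ is the closed Euclidean ball of radius $r$ around $\x$. For $\kappa=0$, the anchor $\z_t$ has no effect and the algorithm is exactly \eqref{eq:HB}.

\begin{algorithm}[ht]
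\caption{Heavy Ball with an Optional Anchor$(\bar\x,r,L,M,\kappa,R)$.}
\label{alg:main}
$\T\leftarrow L^2$, \ $\theta\leftarrow1/\T$, \ $\beta\leftarrow1-\theta$, \ $\eta\leftarrow\theta/(4\ell)$, \ $T\leftarrow M\T$\;
Draw independently $\x_0,\z_0\sim\text{Uniform}(\Ball_{\bar\x}(r))$ and $\vv_0\sim\text{Uniform}(\Ball_{\mathbf 0}(r/L))$\;
\For{$t=0,1,\dots,T-1$}{
$\vv_{t+1}\leftarrow\beta\vv_t-\eta\big(\nabla f(\x_t)+\kappa(\x_t-\z_t)\big)$\;\label{lin:v}
$\x_{t+1}\leftarrow\x_t+\vv_{t+1}$\;\label{lin:x}
\leIf{$\|\x_{t+1}-\z_t\|>R$}{$\z_{t+1}\leftarrow(\x_{t+1}+\z_t)/2$}{$\z_{t+1}\leftarrow\z_t$}
}
\end{algorithm}

Throughout Sections~\ref{sec:HB} and~\ref{sec:general}, we assume $\gamma\le\ell$. We fix a failure probability $\delta\in(0,1)$, any radius $r>0$, and a number $\Delta\ge\max\{f(\bar\x)-f^*,\ \ell r^2,\ \sqrt{\epsilon^3/\rho}\}$. Set
\begin{align}\label{eq:param}
R=\frac{\gamma}{40\rho n},\qquad K=\frac{\rho^2\Delta}{\gamma^3},\qquad
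\iota=\log\frac{3n\Delta^2}{\delta\epsilon^2r^2}=\log\Big(\frac{3n}{\delta}\cdot K\cdot\frac\ell\gamma\cdot\frac{\Delta}{\ell r^2}\Big).
\end{align}
Each factor in the last product is at least $1$. We take $\kappa\in\{0,\gamma/4\}$ and integers $L\ge4\sqrt{\ell/\gamma}$ and $1\le M\le L$. The run consists of $M$ \emph{phases} of $\T$ steps. The phase that starts at time $t_0$ produces $\x_{t_0+1},\dots,\x_{t_0+\T}$. We write $V_r$ for the volume of a ball of radius $r$ in $\R^n$. From now on, $O(\cdot)$ hides universal constants.

\subsection{Energy and density of the iterates}
Let $F_\z(\x)=f(\x)+\frac\kappa2\|\x-\z\|^2$, and define the energy $E_t=F_{\z_t}(\x_t)+\frac{\beta}{2\eta}\|\vv_t\|^2$.

\begin{lemma}\label{lem:energy}
Every step satisfies
\begin{align}\label{eq:energy}
E_{t+1}\le E_t-3\ell\|\vv_{t+1}\|^2-\tfrac38\kappa R^2\cdot\mathbf 1[\z_{t+1}\ne\z_t].
\end{align}
Moreover, for all $t\le T$ we have $f^*\le E_t<f^*+6\Delta$ and $\|\vv_t\|\le2\sqrt{\Delta/\ell}/L$, and both $\x_t$ and $\z_t$ lie within $R_{\max}:=r+\sqrt{2T\Delta/\ell}$ of $\bar\x$.
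\end{lemma}
\begin{proof}
The function $F_{\z_t}$ is $2\ell$-smooth, and $\eta\nabla F_{\z_t}(\x_t)=\beta\vv_t-\vv_{t+1}$. Hence
\begin{align*}
F_{\z_t}(\x_{t+1})-F_{\z_t}(\x_t)
&\le\frac1\eta\big(\beta\langle\vv_t,\vv_{t+1}\rangle-\|\vv_{t+1}\|^2\big)+\ell\|\vv_{t+1}\|^2\\
&\le\frac\beta{2\eta}\big(\|\vv_t\|^2-\|\vv_{t+1}\|^2\big)-\Big(\frac\theta\eta-\ell\Big)\|\vv_{t+1}\|^2,
\end{align*}
where $\theta/\eta=4\ell$. A move of the anchor removes three quarters of $\frac\kappa2\|\x_{t+1}-\z_t\|^2$. This proves \eqref{eq:energy}.

Smoothness gives $\|\nabla f(\bar\x)\|^2\le2\ell\Delta$, so $f(\x_0)-f^*\le\Delta+\sqrt{2\ell\Delta}\,r+\ell r^2/2\le3\Delta$. The other two terms of $E_0$ are at most $\Delta/2$ and $2\Delta$. This bounds $E_t$, and the bound on $\vv_t$ follows from $\beta\ge3/4$. Summing \eqref{eq:energy} gives $\sum_{t\ge1}\|\vv_t\|^2\le2\Delta/\ell$, so Cauchy--Schwarz bounds $\|\x_t-\bar\x\|$. Finally, $\z_t$ is a convex combination of $\z_0$ and the iterates.
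\end{proof}

The next lemma says that the distribution of the state cannot concentrate quickly.

\begin{lemma}\label{lem:density}
Let $1\le t\le T$. If $\kappa=0$, then every Borel set $S\subset\R^{2n}$ satisfies
\begin{align}\label{eq:dens0}
\Pr[(\x_{t-1},\x_t)\in S]\le e^{2nM}L^n\,\Vol(S)/V_r^2.
\end{align}
If $\kappa>0$ and $M\ge16\Delta/(\kappa R^2)$, then the anchor moves fewer than $M$ times, and every Borel set $S\subset\R^{3n}$ satisfies
\begin{align}\label{eq:dens1}
\Pr[(\x_{t-1},\x_t,\z_t)\in S]\le(T+1)^Me^{3nM}L^n\,\Vol(S)/V_r^3.
\end{align}
\end{lemma}
\begin{proof}
For fixed $\x$ and $\z$, Line~\ref{lin:v} scales $\vv$ by $\beta$ and translates it. So it is a bijection of the state space that multiplies volume by $\beta^n$. Line~\ref{lin:x} preserves volume, and so does the change of variables $(\x_t,\vv_t)\mapsto(\x_{t-1},\x_t)$. When $\kappa=0$, the pair $(\x_t,\vv_t)$ evolves on its own from an initial density at most $L^n/V_r^2$. Since $\beta^{-nt}\le e^{2n\theta T}=e^{2nM}$, we obtain \eqref{eq:dens0}.

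Now let $\kappa>0$. Lemma~\ref{lem:energy} bounds the number of moves. Fix a set $J$ of fewer than $M$ steps, and consider the recursion that moves the anchor exactly at the steps in $J$. Its first $t$ steps form a bijection of $\R^{3n}$ that multiplies volume by a constant which is at least $\beta^{nt}2^{-nM}\ge e^{-3nM}$. Every run of the algorithm agrees with one of these at most $(T+1)^M$ recursions. A union bound over $J$ gives \eqref{eq:dens1}.
\end{proof}

\subsection{Few states stay near a saddle point}
For $\z\in\R^n$, let $\Lambda(\z)\subset\R^{2n}$ be the set of pairs $(\x_1,\x_2)$ for which the recursion
\begin{align*}
\x_{t+1}=(1+\beta)\x_t-\beta\x_{t-1}-\eta\nabla F_\z(\x_t),\qquad 2\le t<\T,
\end{align*}
keeps all of $\x_1,\dots,\x_\T$ in $\Ball_\z(R)$. We show that this set is thin when $\z$ has negative curvature. The usual comparison with a quadratic model would require $R$ to shrink with the length of the phase, which we cannot afford. We use a gap in the spectrum of the Hessian instead.

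\begin{proposition}\label{prop:thin}
Suppose that $\lambda_{\min}(\Hs(\z))\le-3\gamma/4$. Then
\begin{align*}
\Vol(\Lambda(\z))\le960\,nL^2\,\frac\ell\gamma\,e^{-\Gamma}\,V_{2R}^2,\qquad\text{where }\Gamma:=\frac L{32}\sqrt{\frac\gamma\ell}.
\end{align*}
\end{proposition}
\begin{proof}
Let $A=\Hs(\z)+\kappa I$ and $g=\gamma/(10n)$, so that $\lambda_{\min}(A)\le-\gamma/2$ and $\rho R=g/4$. Since $2ng<\gamma/4$, there is a $\lambda\in[\gamma/4,\gamma/2]$ such that every eigenvalue $b$ of $A+\lambda I$ has $|b|\ge g$. In particular $\lambda_{\min}(A)<-\lambda$. Let $\e$ be a unit eigenvector for $\lambda_{\min}(A)$, and define $1<q<\mu\le3$ by
\begin{align*}
q+\beta/q=a:=1+\beta+\eta\lambda,\qquad\mu+\beta/\mu=1+\beta-\eta\lambda_{\min}(A).
\end{align*}
Put $y=\sqrt{\eta\gamma/4}=\frac1{4L}\sqrt{\gamma/\ell}$, so that $\theta\le y\le1$. Then $(q-1)(q-1+\theta)=\eta\lambda q\ge y^2$ forces $q\ge1+y/2\ge e^{y/4}$. Therefore
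\begin{align}\label{eq:growth}
q^{\T-2}\ge e^{y\T/8}=e^\Gamma.
\end{align}

\emph{A linear estimate.} For a square-summable sequence $\w=(\w_t)_{t\in\mathbb Z}$ in $\R^n$, let
\begin{align*}
(\mathcal D\w)_t=q\w_{t+1}-(1+\beta)\w_t+(\beta/q)\w_{t-1}+\eta A\w_t.
\end{align*}
We claim that
\begin{align}\label{eq:invert}
\|\mathcal D\w\|\ge\tfrac12\eta g\,\|\w\|
\end{align}
in the $\ell^2$ norm. On the eigenspace of $A+\lambda I$ with eigenvalue $b$, the Fourier multiplier of $\mathcal D$ is
\begin{align*}
\eta b-a(1-\cos\omega)+i(q-\beta/q)\sin\omega.
\end{align*}
By Plancherel's theorem, it suffices to show that its modulus is at least $\eta g/2$. Suppose that its real part has modulus less than $\eta|b|/2$. Then $b>0$ and $\eta b/2<a(1-\cos\omega)<3\eta b/2$. Since $1\le a\le3$ and $\eta b\le2\eta\ell\le1/2$, we get $1-\cos\omega\le1$, and so $\sin^2\omega\ge1-\cos\omega\ge\eta b/6$. Also $(q-\beta/q)^2=a^2-4\beta\ge2\eta\lambda$. The squared imaginary part is thus at least $\eta^2\lambda b/3\ge\eta^2g^2/3$. This proves \eqref{eq:invert}.

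\emph{Two trajectories.} Suppose that two points of $\Lambda(\z)$ differ by $s(\e,\mu\e)$. Let $\uu_t$ be the difference of their trajectories, so $\|\uu_t\|\le2R$ for $1\le t\le\T$. For $2\le t<\T$, Hessian Lipschitzness gives
\begin{align}\label{eq:diff}
\uu_{t+1}=(1+\beta)\uu_t-\beta\uu_{t-1}-\eta(A+\mathcal E_t)\uu_t,\qquad\|\mathcal E_t\|\le\rho R=g/4.
\end{align}
Extend the sequence to the past by $\uu_t=s\mu^{t-1}\e$ for $t\le0$. By the definition of $\mu$, Eq.~\eqref{eq:diff} then holds for all $t<\T$, with $\mathcal E_t=0$ for $t\le1$.

Set $\w_t=q^{1-t}\uu_t$ for $t<\T$, and $\w_t=\mathbf 0$ for $t\ge\T$. This sequence is square-summable because $\mu>q$, and $\|\w\|\ge\|\w_1\|=|s|$. By \eqref{eq:diff},
\begin{align*}
(\mathcal D\w)_t=\begin{cases}
-\eta\mathcal E_t\w_t,&t\le\T-2,\\
-\eta\mathcal E_t\w_t-q^{2-\T}\uu_\T,&t=\T-1,\\
\beta q^{1-\T}\uu_{\T-1},&t=\T,\\
\mathbf 0,&t>\T.
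\end{cases}
\end{align*}
Hence $\|\mathcal D\w\|\le\frac14\eta g\|\w\|+4Rq^{2-\T}$. Together with \eqref{eq:growth} and \eqref{eq:invert}, this gives $|s|\le16Re^{-\Gamma}/(\eta g)$.

\emph{Volume.} Consider a line with direction $(\e,\mu\e)$ that meets $\Lambda(\z)$, and parametrize it by $s$. Its intersection with $\Lambda(\z)$ has length at most $16Re^{-\Gamma}/(\eta g)$. Its intersection with $\Ball_\z(2R)\times\Ball_\z(2R)$ has length at least $2R/3$, because $\mu\le3$. By Fubini's theorem, $\Vol(\Lambda(\z))\le24e^{-\Gamma}V_{2R}^2/(\eta g)$, and $1/(\eta g)=40nL^2\ell/\gamma$.
\end{proof}

We use this bound for all possible centers at once. Let
\begin{align*}
Z=\{\z\in\Ball_{\bar\x}(R_{\max}+R):\ \lambda_{\min}(\Hs(\z))\le-3\gamma/4\}.
\end{align*}
The definitions in \eqref{eq:param} give $R^2/r^2\le e^\iota$ and $r/R\le40n\sqrt K$. Since $T\le L^3$, they also give $R_{\max}/r\le1+\sqrt{2L^3e^\iota}$. Proposition~\ref{prop:thin} therefore implies
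\begin{align}\label{eq:total}
\int_Z\Vol(\Lambda(\z))\,\mathrm d\z\le V_r^3\exp\big(O(n(\iota+\log L))-\Gamma\big).
\end{align}

\subsection{Escaping saddle points using the heavy-ball method}
Call $\x$ an \emph{approximate saddle} if $\|\nabla f(\x)\|\le\epsilon$ and $\lambda_{\min}(\Hs(\x))<-\gamma$. We assume that the values of $f$ at such points cluster near a finite set.

\begin{assumption}\label{as:levels}
There are a set $\mathcal C\subset\R$ of $N\ge1$ values and a number $\alpha\in(0,\ell]$ such that every approximate saddle $\x$ satisfies $\dist(f(\x),\mathcal C)\le\|\nabla f(\x)\|^2/\alpha$.
\end{assumption}

\begin{remark}\label{rem:morse}
Suppose that the saddles are n\-on\-degenerate, in the sense that at every approximate saddle all eigenvalues of the Hessian have modulus at least $2\gamma$. Then Assumption~\ref{as:levels} holds with $\alpha=\gamma^2/\ell$ for any finite set $\mathcal C$ that contains the values of $f$ at its strict saddle points. To see this, let $\x$ be an approximate saddle. The ball of radius $\|\nabla f(\x)\|/\gamma\le\gamma/\rho$ around $\x$ is mapped into itself by $\x'\mapsto\x'-\Hs(\x)^{-1}\nabla f(\x')$, which is a $\frac12$-contraction there. The fixed point $\x^*$ is a critical point with $\lambda_{\min}(\Hs(\x^*))\le-\gamma$, and $|f(\x)-f(\x^*)|\le\frac\ell2\|\nabla f(\x)\|^2/\gamma^2$.
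\end{remark}

\begin{theorem}\label{thm:HB}
Let $f$ be $\ell$-smooth and $\rho$-Hessian Lipschitz, and let Assumption~\ref{as:levels} hold. For a sufficiently large universal constant $C$, choose
\begin{align*}
\kappa=0,\qquad\iota'=\iota+\log\frac{N\ell}\alpha,\qquad
M=\Big\lceil C\Big(\frac{\ell\Delta}{\epsilon^2}+\frac{N\ell}{\alpha}\,\iota'\Big)\Big\rceil,\qquad L=\Big\lceil CnM\sqrt{\ell/\gamma}\Big\rceil.
\end{align*}
Then, with probability at least $1-\delta$, at least one iterate of Algorithm~\ref{alg:main} is an $\epsilon$-approximate second-order stationary point. The number of iterations is
\begin{align*}
T=O\Big(\frac{n^2\ell}{\sqrt{\rho\epsilon}}\Big(\frac{\ell\Delta}{\epsilon^2}+\frac{N\ell}{\alpha}\,\iota'\Big)^3\Big).
\end{align*}
\end{theorem}
\begin{proof}
Note that $\log L=O(\iota'+\log C)$. For the phase that starts at $t_0$, let $d=E_{t_0}-E_{t_0+\T}$ be its energy drop, and let $W=\sum_{j=t_0+1}^{t_0+\T}\|\vv_j\|^2$. By Lemma~\ref{lem:energy}, $W\le d/(3\ell)$.

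\emph{Each phase contains a slow iterate.} Averaging over the $L^2-L\ge L^2/2$ indices $t$ with $t_0<t\le t_0+\T-L$, we find one for which
\begin{align*}
\frac L2\big(\|\vv_t\|^2+\|\vv_{t+L}\|^2\big)+\sum_{j=t+1}^{t+L}\|\vv_j\|^2\le\frac{4W}L.
\end{align*}
For this $t$, we have $\|\vv_t\|+\|\vv_{t+L}\|\le4\sqrt W/L$ and $\sum_{j=t+1}^{t+L}\|\vv_j\|\le2\sqrt W$. Summing Line~\ref{lin:v} gives
\begin{align}\label{eq:sum}
\eta\sum_{j=t}^{t+L-1}\nabla f(\x_j)=\beta\vv_t-\beta\vv_{t+L}-\theta\sum_{j=t+1}^{t+L}\vv_j.
\end{align}
Since $\eta L=1/(4\ell L)$, the average of these $L$ gradients has norm at most $20\ell\sqrt W$. Each of them is within $2\ell\sqrt W$ of $\nabla f(\x_t)$. Consequently,
\begin{align}\label{eq:slow}
\|\nabla f(\x_t)\|^2\le484\ell^2W\le162\ell d,\qquad0\le E_t-f(\x_t)\le16\ell W\le6d.
\end{align}

\emph{Some phase is trapped near a saddle.} Suppose that no iterate is an $\epsilon$-approximate second-order stationary point. The drops sum to less than $6\Delta$, so at most $972\ell\Delta/\epsilon^2$ phases have $162\ell d>\epsilon^2$. In every other phase, $\x_t$ is an approximate saddle. Then Assumption~\ref{as:levels} and \eqref{eq:slow} put the whole interval $[E_{t_0+\T},E_{t_0}]$ within distance $169(\ell/\alpha)d$ of $\mathcal C$. Let $d_*=\ell R^2/(4L^2)$. If such a phase has $d\ge d_*$, then its interval contributes at least $\alpha/(170\ell)$ to the integral
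\begin{align*}
\int_{f^*}^{f^*+6\Delta}\frac{\mathrm ds}{\dist(s,\mathcal C)+d_*}\le2N\log\Big(1+\frac{6\Delta}{d_*}\Big)=O\big(N(\iota'+\log C)\big).
\end{align*}
The intervals of different phases have disjoint interiors. So there are $O((N\ell/\alpha)(\iota'+\log C))$ such phases. For large $C$, the two counts add up to less than $M$. Hence some phase has $d<d_*$ and contains an approximate saddle. Call such a phase \emph{trapped}.

\emph{Trapped phases are unlikely.} In a trapped phase, the iterates travel a total distance of at most $L\sqrt W\le R/2$. For every $\z\in\Ball_{\x_{t_0+1}}(R/2)$, all of them therefore lie in $\Ball_\z(R)$, and $\lambda_{\min}(\Hs(\z))\le-\gamma+\rho R$. Thus $\z\in Z$ and $(\x_{t_0+1},\x_{t_0+2})\in\Lambda(\z)$ for every such $\z$. By \eqref{eq:dens0} and \eqref{eq:total}, a given phase is trapped with probability at most
\begin{align*}
\frac1{V_{R/2}}\int_Z\Pr\big[(\x_{t_0+1},\x_{t_0+2})\in\Lambda(\z)\big]\,\mathrm d\z\le\exp\big(2nM+O(n(\iota+\log L))-\Gamma\big).
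\end{align*}
We have $\Gamma\ge CnM/32$ and $M\ge C\iota'$. For large $C$, the sum over the $M$ phases is at most $e^{-\iota}\le\delta$. Finally, $T=ML^2$.
\end{proof}

\section{General setting}\label{sec:general}
Without Assumption~\ref{as:levels}, the iterates can drift along a ridge while losing almost no energy. The anchor rules this out, because each of its moves costs a fixed amount of energy. It also supplies a stopping rule. We stop after the first phase in which the anchor does not move, and we output the average
\begin{align*}
\hat\x=\frac1{\T-1}\sum_{t=t_0+1}^{t_0+\T-1}\x_t,
\end{align*}
where $t_0$ is the start of that phase.

\begin{theorem}\label{thm:general}
Let $f$ be $\ell$-smooth and $\rho$-Hessian Lipschitz. For a sufficiently large universal constant $C$, choose
\begin{align*}
\kappa=\frac\gamma4,\qquad M=\Big\lceil\frac{16\Delta}{\kappa R^2}\Big\rceil,\qquad L=\Big\lceil CnM\iota\sqrt{\ell/\gamma}\Big\rceil.
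\end{align*}
Then Algorithm~\ref{alg:main} with this stopping rule always stops within
\begin{align*}
T=O\Big(\frac{\ell\rho\,\Delta^3n^8\iota^2}{\epsilon^5}\Big)
\end{align*}
iterations. With probability at least $1-\delta$, its output is an $\epsilon$-approximate second-order stationary point.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:density}, the anchor moves fewer than $M$ times. So it stays at some point $\z$ throughout one of the $M$ phases, and all iterates of that phase lie in $\Ball_\z(R)$. Since $M=\Theta(n^2K)$, we have $T=ML^2=O(n^8K^3\iota^2\ell/\gamma)$, which is the stated bound.

We first bound the gradient. Sum Line~\ref{lin:v} over $t_0<t<t_0+\T$, as in \eqref{eq:sum}, and use $\|\vv_t\|\le2\sqrt{\Delta/\ell}/L$. The average of $\nabla F_\z(\x_t)$ over these indices has norm at most
\begin{align*}
\frac{6\sqrt{\Delta/\ell}}{L\eta(\T-1)}\le\frac{26\sqrt{\ell\Delta}}L.
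\end{align*}
A Taylor expansion around $\hat\x$ shows that the average of $\nabla f(\x_t)$ is within $\rho R^2/2$ of $\nabla f(\hat\x)$. Moreover, $L\ge C\sqrt{K\ell/\gamma}=C\sqrt{\ell\Delta}/\epsilon$. Hence
\begin{align*}
\|\nabla f(\hat\x)\|\le\frac{26\sqrt{\ell\Delta}}L+\kappa R+\frac{\rho R^2}2\le\epsilon.
\end{align*}

Now suppose that $\lambda_{\min}(\Hs(\hat\x))<-\gamma$. Since $\|\hat\x-\z\|\le R$, we have $\z\in Z$. So the triple $(\x_{t_0+1},\x_{t_0+2},\z_{t_0+2})$ lies in the deterministic set $\{(\x,\x',\z):\z\in Z,\ (\x,\x')\in\Lambda(\z)\}$, whose volume is bounded in \eqref{eq:total}. By \eqref{eq:dens1} and a union bound over the phases, this has probability at most
\begin{align*}
M(T+1)^Me^{3nM}L^n\exp\big(O(n(\iota+\log L))-\Gamma\big)\le\exp\big(O(nM(\iota+\log L))-\Gamma\big).
\end{align*}
Here $\log L=O(\iota+\log C)$ and $\Gamma\ge CnM\iota/32$. For large $C$, the probability is at most $e^{-\iota}\le\delta$.
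\end{proof}

\section{Hard landscapes}\label{sec:hard}
\paragraph{Comparison between heavy ball and GD.}
Following the idea of Du et al.~\cite{du2017}, we use a chain in which each coordinate is contracted until its predecessor escapes. Put $p_k=\sin^2x_k$ for $1\le k\le n$, put $p_0=1$ and $A_k=2(n+4-k)$, and define
\begin{align}\label{eq:chain}
f(\x)=\sum_{k=1}^n\big(A_k(1-p_{k-1})\,p_k-p_k\big).
\end{align}

\begin{theorem}\label{thm:GD}
There are $\ell,\rho,\Delta=\Theta(n)$ and $\epsilon=\Theta(1/n)$ such that the function \eqref{eq:chain} meets the conditions of Theorem~\ref{thm:HB}, with $\bar\x=\mathbf 0$, $N=O(n^2)$, $\alpha=\Omega(1/n)$ and any $r\le(2A_1)^{-1/2}$. All its local minima are global. Heavy ball therefore succeeds within $\poly(n,\log(1/(r\delta)))$ iterations. In contrast, GD with any step size $\eta\le1/\ell$, started anywhere in $\Ball_{\mathbf 0}(r)$, needs at least $3^{n-1}$ iterations to reach an $\epsilon$-approximate second-order stationary point.
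\end{theorem}

\paragraph{A ridge that heavy ball never leaves.}
In the second landscape, the iterates move ever more slowly along an infinite ridge. Two transverse directions take turns being unstable, and each amplification is later undone.

\begin{theorem}\label{thm:never}
There is a universal constant $C$ with the following property. For all $\eta\in(0,1]$ and $\beta\in[0,1)$, there are a smooth $f\colon\R^3\to\R$, a point $\bar\x$ and a radius $r_0>0$ such that:
\begin{enumerate}
\item $f$ and its derivatives up to order three are bounded by $C$;
\item whenever $\x_{-1},\x_0\in\Ball_{\bar\x}(r_0)$, every point $\x$ in the convex hull of all iterates of \eqref{eq:HB} has $\lambda_{\min}(\Hs(\x))\le-1/20$.
\end{enumerate}
\end{theorem}

Thus, once $\epsilon$ is below a universal constant, neither the iterates nor their averages ever succeed, while Theorem~\ref{thm:general} applies to the same function for every $r>0$. The radius $r_0$ depends on $\eta$ and $\beta$. For a larger initialization radius, Theorem~\ref{thm:never} gives failure only with positive probability. The theorem is consistent with the asymptotic results of~\cite{lee2016,oneill}, because the iterates do not converge.

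\appendix
\section{Proof details of the separation from gradient descent}
\begin{proof}[Proof of Theorem~\ref{thm:GD}]
Put $p_{n+1}=0$ and $\zeta=1/(2A_1)\le1/16$. We have
\begin{align*}
\partial_kf=b_k\sin2x_k,\qquad b_k=A_k(1-p_{k-1})-A_{k+1}p_{k+1}-1.
\end{align*}
Since $A_k-A_{k+1}=2$,
\begin{align}\label{eq:sign}
p_{k-1}\le\zeta\ \Rightarrow\ b_k\ge\tfrac12,\qquad p_{k-1}\ge1-\zeta\ \Rightarrow\ b_k\le-\tfrac12.
\end{align}
The second and third derivatives of $f$ are banded, with entries $O(n)$. So we may take $\ell,\rho=\Theta(n)$ with $\ell\ge2(A_1+1)\ge2|b_k|$. We have $f(\mathbf 0)=0$ and $-n=f^*\le f\le nA_1$, and $f^*$ is attained when all $p_k=1$. Choose $\epsilon=\Theta(1/n)$ with $\epsilon^2\le\zeta/8$ and $\gamma\le1/4$.

\emph{The landscape.} Suppose that $\|\nabla f(\x)\|\le\epsilon$. Starting from $p_0=1$, induction on $k$ with \eqref{eq:sign} gives
\begin{align*}
|b_k|\ge\tfrac12,\qquad\sin^22x_k\le4(\partial_kf)^2,\qquad\min\{p_k,1-p_k\}\le\tfrac12\sin^22x_k\le\zeta.
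\end{align*}
The diagonal entries $2b_k(1-2p_k)$ of the Hessian therefore have modulus at least $7/8$. The only other nonzero entries are $\partial_k\partial_{k+1}f=-A_{k+1}\sin2x_k\sin2x_{k+1}$, and their absolute sum in each row is at most $4A_1\epsilon^2\le1/4$. Hence all eigenvalues have modulus at least $2\gamma$. At a critical point every $p_k$ is $0$ or $1$, so the critical values are integers in $[-n,nA_1]$. Remark~\ref{rem:morse} now gives Assumption~\ref{as:levels} with the stated $N$ and $\alpha$.

If moreover some $p_k\le\zeta$, then the first such $k$ has $\partial_k^2f\le-7/8$. So every $\epsilon$-approximate second-order stationary point has $p_k\ge1-\zeta$ for all $k$, and every local minimum is global.

\emph{The trajectory of GD.} A step multiplies $x_k$ by $1-\eta b_k\sin(2x_k)/x_k\ge0$, and $\sin(2x)/x\in[1,2]$ for $|x|\le\sqrt\zeta$. Let $T_k$ be the first time at which $|x_k|>\sqrt\zeta$. Then $T_1\ge1$. If some $T_k$ is infinite, then GD never succeeds, so assume that all are finite. By \eqref{eq:sign}, $|x_k|$ does not increase before time $T_{k-1}$. Hence $T_1<T_2<\dots<T_n$.

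Let $k\ge2$. Before time $T_{k-1}$, both $p_{k-1}$ and $p_{k+1}$ are at most $\zeta$, so $b_k\ge A_k-2\ge6$. Before time $T_k$, we still have $p_{k+1}\le\zeta$, so $b_k\ge-3/2$. It follows that
\begin{align*}
\sqrt\zeta<|x_{k,T_k}|\le\sqrt\zeta\,\exp\big(-6\eta T_{k-1}+3\eta(T_k-T_{k-1})\big).
\end{align*}
Thus $T_k>3T_{k-1}$ and $T_n\ge3^{n-1}$. Before time $T_n$ we have $p_n\le\zeta$, so GD has not yet succeeded.
\end{proof}

\section{Proof details of the infinite ridge}
We prescribe the motion first and then solve for the function. Goujaud, Taylor and Dieuleveut~\cite{goujaud} proceed in a similar way to construct cycles of heavy ball. The notation in this appendix is local.

\begin{proof}[Proof of Theorem~\ref{thm:never}]
\emph{The function.} Let $\theta=1-\beta$, and let $g\in(0,1)$ solve $g(g+\theta)=\eta$. Put $a=\min\{g,\theta\}/10$ and $B=1000g/a\ge10^4$. Let $P_1(s)=\sin s-\frac14\sin2s$ and $P_2(s)=P_1(s+\pi)$. Then $|P_j|\le5/4$ and
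\begin{align*}
\max\{P_1'(s),P_2'(s)\}=\tfrac12+|\cos s|-\cos^2s\ge\tfrac12.
\end{align*}
For large $s$ and $j\in\{1,2\}$, define
\begin{gather*}
\psi(s)=B\log(e^{s/B}+1),\qquad b_j(s)=\frac gB\,e^{s/B}P_j(s),\qquad m_j(s)=\exp\big(-a+b_j(\psi(s))-b_j(s)\big),\\
\eta\,U'(s)=(1+\beta)s-\psi(s)-\beta\psi^{-1}(s),\qquad
\eta\,c_j(s)=1+\beta-m_j(s)-\frac{\beta}{m_j(\psi^{-1}(s))}.
\end{gather*}
Write $o(1)$ for a function that tends to zero, together with its first three derivatives, as $s\to\infty$ with $\eta$ and $\beta$ fixed. Since $\psi(s)=s+B\log(1+e^{-s/B})$, the function $U'$ and its derivatives decay exponentially, and we normalize $U$ so that $U=o(1)$. Expanding in powers of $e^{-s/B}$ gives $\log m_j=u_j+o(1)$, where $u_j=-a+g(P_j'+P_j/B)$. Hence
\begin{align*}
c_j=-\frac1\eta\,(e^{u_j}-1)(1-\beta e^{-u_j})+o(1).
\end{align*}
The two factors and their first three derivatives are $O(g)$ and $O(g+\theta)$, respectively. So for large $s$, the first three derivatives of $c_j$, and $c_j$ itself, are bounded by a universal constant. At every $s$, some $j$ has $u_j\ge g/3$. For this $j$, the two factors are at least $g/3$ and $1-e^{-\theta-g/3}\ge(g+\theta)/6$. Thus $\min_jc_j\le-1/18+o(1)$.

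Fix $s_*$ so large that on $[s_*-2,\infty)$ the above bounds hold, all $o(1)$ terms are at most $1/200$ in $C^3$, $(\psi^{-1})'\le e^a$, and $\psi(s)-s\le a/8$. Fix a smooth $\chi$ that equals $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. Fix a smooth, compactly supported $\varphi$ that equals $y^2/2$ on $[-1,1]$. Let $\bar\x=(s_*,0,0)$ and
\begin{align*}
f(s,y_1,y_2)=\chi(s-s_*)\big(U(s)+c_1(s)\varphi(y_1)+c_2(s)\varphi(y_2)\big).
\end{align*}
This function satisfies the first claim. On the convex open set $\Omega=\{s>s_*-1,\ |y_1|<1,\ |y_2|<1\}$, we have $\lambda_{\min}(\Hs)\le\min_jc_j(s)\le-1/20$. It remains to keep the iterates in $\Omega$.

\emph{The dynamics.} Write $\x_t=(s_t,y_{1,t},y_{2,t})$, and put
\begin{align*}
d_t=s_t-\psi(s_{t-1}),\qquad w_{j,t}=y_{j,t}-m_j(s_{t-1})\,y_{j,t-1}.
\end{align*}
Below, $C'$ denotes constants that may depend on $\eta$ and $\beta$, but not on any time index. If $\x_{t-1},\x_t\in\Omega$, then substituting the definitions into \eqref{eq:HB} gives
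\begin{align*}
d_{t+1}&=\beta\big(\psi^{-1}(s_t)-s_{t-1}\big)-\frac\eta2\sum_jc_j'(s_t)\,y_{j,t}^2,\\
w_{j,t+1}&=\frac{\beta\,w_{j,t}}{m_j(s_{t-1})}+\beta y_{j,t}\Big(\frac1{m_j(\psi^{-1}(s_t))}-\frac1{m_j(s_{t-1})}\Big).
\end{align*}
Since $\beta e^a\le e^{-a}$ and $1/m_j$ is Lipschitz, we obtain
\begin{align}
|d_{t+1}|&\le e^{-a}|d_t|+C'(y_{1,t}^2+y_{2,t}^2),\label{eq:d}\\
|w_{j,t+1}|&\le\frac\beta{m_j(s_{t-1})}\,|w_{j,t}|+C'|d_t||y_{j,t}|,\label{eq:w}\\
|y_{j,t+1}|&\le m_j(s_t)\,|y_{j,t}|+|w_{j,t+1}|.\label{eq:y}
\end{align}
Also $s_{t+1}\ge s_t-|d_{t+1}|$, because $\psi(s)>s$.

The trajectory with $\x_{-1}=\x_0=\bar\x$ has $y_{j,t}=0$ and $|d_t|\le ae^{-at}/8$ for all $t\ge0$. In particular $\sum_t|d_t|\le1/4$, and this trajectory stays in $\Omega$. Let $t_1\ge2e^{s_*/B}+1$ be a large integer with $\sum_{k\ge t_1}e^{-ak/2}\le1/8$. By continuity, there is an $r_0\le1/4$ such that every trajectory started in $\Ball_{\bar\x}(r_0)$ stays in $\Omega$ up to time $t_1$ and satisfies
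\begin{align*}
\sum_{k=0}^{t_1}|d_k|\le\tfrac12,\qquad\max_j\{|d_{t_1}|,|y_{j,t_1}|,|w_{j,t_1}|\}\le e^{-at_1}.
\end{align*}

\emph{Induction.} We claim that $|d_k|\le e^{-ak/2}$ and $|y_{j,k}|\le e^{-ak/2}$ for all $k\ge t_1$. Suppose that this holds for $t_1\le k\le t$. Then $\sum_{k\le t}|d_k|\le5/8$, so all iterates up to time $t$ lie in $\Omega$.

The numbers $\sigma_k=e^{s_k/B}$ satisfy $\sigma_{k+1}=(\sigma_k+1)e^{d_{k+1}/B}$. Hence $\sigma_k\le(\sigma_0+k)e^{1/B}\le3k$ for $t_1-1\le k\le t$. For these $k$, both $|b_j(s_k)|$ and $|b_j(\psi(s_k))|$ are at most $a(k+1)/250$. For $k<t$, we also have $|b_j(\psi(s_k))-b_j(s_{k+1})|\le C'(k+1)|d_{k+1}|$, and these errors have sum at most $C'$. The exponents in a product of the factors $m_j$ therefore telescope. Using $\beta e^a\le e^{-a}$ again, for $t_1-1\le k\le k'\le t+1$ we get
\begin{align*}
\max\Big\{\prod_{i=k}^{k'-1}m_j(s_i),\ \prod_{i=k}^{k'-1}\frac\beta{m_j(s_i)}\Big\}\le C'e^{-a(k'-k)+ak'/100}.
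\end{align*}
The source terms in \eqref{eq:d} and \eqref{eq:w} at time $k$ are at most $C'e^{-ak}$. Unrolling \eqref{eq:d}, \eqref{eq:w} and \eqref{eq:y} from time $t_1$, in this order, gives for $t_1\le k\le t+1$
\begin{align*}
|d_k|\le C'ke^{-ak},\qquad|w_{j,k}|\le C'ke^{-0.99ak},\qquad|y_{j,k}|\le C'k^2e^{-0.98ak}.
\end{align*}
The constants do not depend on $t_1$. So if $t_1$ was chosen large enough, these bounds are at most $e^{-ak/2}$ for every $k\ge t_1$. This closes the induction, and the iterates stay in $\Omega$ forever.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{neon2} Z.~Allen-Zhu and Y.~Li. Neon2: Finding local minima via first-order oracles. NeurIPS, 2018.
\bibitem{chen2019} Y.~Chen, Y.~Chi, J.~Fan, and C.~Ma. Gradient descent with random initialization: Fast global convergence for nonconvex phase retrieval. \emph{Mathematical Programming}, 2019.
\bibitem{coppel} W.~A. Coppel. \emph{Dichotomies in Stability Theory}. Springer, 1978.
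\bibitem{dixit} R.~Dixit, M.~G\"urb\"uzbalaban, and W.~U. Bajwa. Accelerated gradient methods for nonconvex optimization: Escape trajectories from strict saddle points and convergence to local minima. Preprint, 2023.
\bibitem{dragomir} R.-A. Dragomir, X.~Jiang, B.~Sun, and N.~Boumal. A practical randomized trust-region method to escape saddle points in high dimension. arXiv:2603.15494, 2026.
\bibitem{du2017} S.~S. Du, C.~Jin, J.~D. Lee, M.~I. Jordan, B.~P\'oczos, and A.~Singh. Gradient descent can take exponential time to escape saddle points. NeurIPS, 2017.
\bibitem{franca} G.~Fran\c{c}a, J.~Sulam, D.~P. Robinson, and R.~Vidal. Conformal symplectic and relativistic optimization. NeurIPS, 2020.
\bibitem{ge2015} R.~Ge, F.~Huang, C.~Jin, and Y.~Yuan. Escaping from saddle points: Online stochastic gradient for tensor decomposition. COLT, 2015.
\bibitem{ge2016} R.~Ge, J.~D. Lee, and T.~Ma. Matrix completion has no spurious local minimum. NeurIPS, 2016.
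\bibitem{goujaud} B.~Goujaud, A.~Taylor, and A.~Dieuleveut. Provable non-accelerations of the heavy-ball method. Preprint, 2023.
\bibitem{jin2017} C.~Jin, R.~Ge, P.~Netrapalli, S.~M. Kakade, and M.~I. Jordan. How to escape saddle points efficiently. ICML, 2017.
\bibitem{jin2018} C.~Jin, P.~Netrapalli, and M.~I. Jordan. Accelerated gradient descent escapes saddle points faster than gradient descent. COLT, 2018.
\bibitem{lee2016} J.~D. Lee, M.~Simchowitz, M.~I. Jordan, and B.~Recht. Gradient descent only converges to minimizers. COLT, 2016.
\bibitem{lilin} H.~Li and Z.~Lin. Restarted nonconvex accelerated gradient descent: No more polylogarithmic factor in the $O(\epsilon^{-7/4})$ complexity. \emph{Journal of Machine Learning Research}, 2023.
\bibitem{murray} R.~Murray, B.~Swenson, and S.~Kar. Revisiting normalized gradient descent: Fast evasion of saddle points. \emph{IEEE Transactions on Automatic Control}, 2019.
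\bibitem{ochs} P.~Ochs, Y.~Chen, T.~Brox, and T.~Pock. iPiano: Inertial proximal algorithm for nonconvex optimization. \emph{SIAM Journal on Imaging Sciences}, 2014.
\bibitem{oneill} M.~O'Neill and S.~J. Wright. Behavior of accelerated gradient methods near critical points of nonconvex functions. \emph{Mathematical Programming}, 2019.
\bibitem{polyak} B.~T. Polyak. Some methods of speeding up the convergence of iteration methods. \emph{USSR Computational Mathematics and Mathematical Physics}, 1964.
\bibitem{sun2018} J.~Sun, Q.~Qu, and J.~Wright. A geometric analysis of phase retrieval. \emph{Foundations of Computational Mathematics}, 2018.
\bibitem{sun2019} T.~Sun, D.~Li, Z.~Quan, H.~Jiang, S.~Li, and Y.~Dou. Heavy-ball algorithms always escape saddle points. IJCAI, 2019.
\bibitem{wang2020} J.-K. Wang, C.-H. Lin, and J.~Abernethy. Escaping saddle points faster with stochastic momentum. ICLR, 2020.
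\bibitem{zhangli} C.~Zhang and T.~Li. Escape saddle points by a simple gradient-descent based algorithm. NeurIPS, 2021.
\bibitem{zhang2026} H.~Zhang, W.~Wu, C.~Zhang, Y.~Li, C.~Zheng, C.~Fang, H.~Li, and Z.~Lin. Matching lower bounds for randomized first-order methods in Hessian-Lipschitz nonconvex optimization. arXiv:2610.00245, 2026.
\bibitem{easgd} S.~Zhang, A.~Choromanska, and Y.~LeCun. Deep learning with elastic averaging SGD. NeurIPS, 2015.
\bibitem{zhou2026} D.~Zhou. Sharp first-order lower bounds for higher-order smooth nonconvex optimization. arXiv:2606.05438, 2026.
\end{thebibliography}

\end{document}
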